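\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}

\newcommand{\Dl}{\Delta}
\newcommand{\simp}{\Delta^{\circ}}
\newcommand{\sfin}{\Delta^{\circ}\mathit{Fin}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hoco}{\mathtt{hocolim}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ej}[thm]{Example}
\newtheorem{obs}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Finitely realizable homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

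\begin{abstract}
We determine the homotopy types of simplicial sets with finitely many simplices in each degree: they are the homotopy
colimits of finite diagrams of spaces of finite type with finite fundamental groups. In particular every simply connected space of finite
type has such a model. This proves an assertion of Bousfield and Kan whose validity was questioned by Podkorytov. The assertion fails for
every infinite finitely presented fundamental group, and for the classifying space of Thompson's group $F$. We deduce that a
realizable homotopy colimit need not be a colimit in the $\infty$-categorical localization.
\end{abstract}

\maketitle

\renewcommand{\contentsname}{Table of Contents.}
\tableofcontents

\section*{Introduction.}

The homotopy colimits of Bousfield-Kan (\cite{BK}) and Voevodsky (\cite{V}) are assembled from coproducts and a geometric realization.
Rodr\'iguez Gonz\'alez proved in \cite{RG} that such a formula has the universal properties expected of a homotopy colimit in any
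simplicial descent category with small exact coproducts. However, the axioms of a simplicial descent category (\cite{R}) only
provide \textit{finite} coproducts. The simplicial sets that act on such a category are then the \textit{simplicial finite sets}, those with
finitely many simplices in each degree, and they form themselves the basic example of the theory.
We call a space \textit{finitely realizable} if it is weakly equivalent to a simplicial finite set. Which spaces are finitely realizable?

Such a space is of finite type, that is, equivalent to a CW complex with finitely many cells in each dimension. For simply
connected spaces the converse is asserted in \cite[V.7.5]{BK}, with a reference to Wall (\cite{W}). In 2003 Podkorytov pointed out that Wall does not
treat simplicial sets, and asked whether the assertion is true, for instance for $\mathbb{C}P^\infty$ (\cite{P}).
The difficulty is that a cell has to be subdivided before it can be attached simplicially. This creates simplices of low degree, and there are
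infinitely many cells to attach. When all the homotopy groups are finite one may use a minimal Kan complex, as in \cite{B}.
For $\mathbb{C}P^\infty=K(\Z,2)$ a model made of circular permutations was given by Mn\"ev in 2024 (\cite{Mn}), who describes it
as the first one known to him. We know of no proof of the general assertion in the literature.

In this paper we answer the question for all spaces. Call a space \textit{elementary} if it is of finite type and its fundamental groups are
finite. Our main result is the\\[0.2cm]
\textbf{Theorem \ref{characterization}.}
\textit{For a space $X$ the following are equivalent:
\begin{itemize}
\item[\textbf{i.}] $X$ is finitely realizable.
\item[\textbf{ii.}] $X$ is the homotopy colimit of a diagram of elementary spaces over a finite poset.
\item[\textbf{iii.}] $X$ is the homotopy colimit of a diagram of elementary spaces over a finite category.
\item[\textbf{iv.}] $X$ is the homotopy colimit of a simplicial diagram of elementary spaces.
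\item[\textbf{v.}] $X$ is equivalent to a CW complex with finitely many cells in each dimension such that, for some $d$, each cell of the
universal cover of each component lies in a subcomplex with at most $d$ vertices.
\end{itemize}}
\vspace{0.1cm}
\noindent In particular the assertion of Bousfield and Kan is true. Thus $K(\Z,n)$, $BU$ and $\Omega S^3$ are finitely realizable.
So are all nilpotent spaces of finite type and all finitely dominated spaces (Corollaries \ref{polycyclic} and \ref{dominated}).
The hypothesis on the fundamental group is the best possible, by the\\[0.2cm]
\textbf{Theorem \ref{sharp}.}
\textit{Let $G$ be a finitely presented group. All connected spaces of finite type with fundamental group $G$ are finitely realizable
if and only if $G$ is finite.}\\[0.2cm]
There are aspherical counterexamples too. For a torsion-free group $G$, the space $BG$ is finitely realizable exactly when it is finitely dominated, and
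this excludes Thompson's group $F$ (Proposition \ref{groups}).

The positive results rest on a rounding construction, given in section \ref{sectionBounded}. For $K(\Z,m)$ it says that one does not change the
homotopy type by keeping only those integral cocycles which are coboundaries of real cochains with values in $(-1,1)$. Bounding an integral cocycle by lifting
$\R/\Z$ to an interval is familiar from the bounded Euler class (\cite{Gh}). What we prove is that the construction gives a weak equivalence, and that it can be
carried out over any base. It can then be repeated along a Postnikov tower without ever changing the simplices of low degree.

Finally we compare homotopy theories. Elementary simplicial finite sets present the full $\infty$-category of elementary spaces (Theorem \ref{DK}).
For arbitrary simplicial finite sets the comparison fails, and this separates the universal property of \cite{RG} from the $\infty$-categorical one.\\[0.2cm]
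\textbf{Theorem \ref{nocolimit}.}
\textit{The relative category of simplicial finite sets has realizable homotopy colimits of shape $\simp$, but its $\infty$-categorical localization does not have
all colimits of shape $\simp$.}

\section{Preliminaries.}

\subsection{Simplicial finite sets.}\mbox{}\\[0.2cm]
\indent A space is a simplicial set or a CW complex, according to the context. We write $\sfin$ for the category of simplicial finite sets. It is closed under subobjects,
quotients, finite limits and finite colimits. A \textit{finite category} has finitely many morphisms.

We use freely the basic homotopy theory of simplicial sets (\cite{May}, \cite{GJ}). In particular, weak equivalences are stable under pullback along Kan fibrations,
and the diagonal $\mrm{D}$ takes a degreewise weak equivalence of bisimplicial sets to a weak equivalence.

If $Z$ is a simplicial diagram of spaces of finite type, then $\mrm{D}Z$ is of finite type. Indeed, up to homotopy it is built by attaching
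$|Z_n|\times\Dl^n$ along $|Z_n|\times\partial\Dl^n$ for $n=0,1,\dots$, and the $n$-th step adds finitely many cells in each dimension $\geq n$ and none below.
It follows that the quotient of a space of finite type by a free action of a finite group is of finite type. By Serre's finiteness theorem, the homotopy groups of an elementary space
are finitely generated.

\subsection{Homotopy colimits and decompositions.}\mbox{}\\[0.2cm]
\indent For a diagram $X$ of simplicial sets over a small category $I$ we use Voevodsky's formula, the diagonal of the simplicial replacement:
\begin{equation}\label{formula}
(\hoco_I X)_n=\coprod_{i_0\rightarrow\cdots\rightarrow i_n}X(i_0)_n .
\end{equation}
If $I$ is finite and each $X(i)$ is a simplicial finite set, then $\hoco_I X$ is a simplicial finite set.

\begin{lema}\label{cover}
Let $P$ be a poset and $p\mapsto Y_p$ an increasing family of simplicial subsets of $Y$. Assume that for each simplex $y$ of $Y$ the poset
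$\{p : y\in Y_p\}$ has contractible nerve. Then $\hoco_P Y_p\rightarrow Y$ is a weak equivalence.
\end{lema}

\begin{proof}
If we fix the degree $k$ in the direction of $Y$, the simplicial replacement becomes the disjoint union over $y\in Y_k$ of the nerves of these posets.
Its map to the discrete set $Y_k$ is a weak equivalence. Now take diagonals.
\end{proof}

\begin{defi}
A \textit{decomposition} of a simplicial set $Y$ is a finite set $\mc{F}$ of simplicial subsets such that each simplex of $Y$ lies in a smallest member of $\mc{F}$.
It is \textit{elementary} if all its members are elementary.
\end{defi}

By Lemma \ref{cover}, $Y$ is the homotopy colimit of the members of any decomposition, ordered by inclusion. Conversely, if $P$ is a finite poset then
$\hoco_P X$ has a decomposition by the subsets $\hoco_{P_{\leq p}}X\simeq X(p)$.

\subsection{Affine bundles.}\mbox{}\\[0.2cm]
\indent Fix $m\geq 1$. For an abelian group $M$, a normalized cochain $a\in C^k(\Dl[n];M)$ is an $M$-valued function on the monotone maps
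$\sigma:[k]\rightarrow[n]$ that vanishes on the non-injective ones. A monotone map $\theta$ acts by $(\theta^\ast a)(\sigma)=a(\theta\sigma)$.
The groups of cocycles $Z^m(\Dl[n];M)$ form the minimal Eilenberg-Mac Lane complex $K(M,m)$. The coboundary
$\delta:C^{m-1}(\Dl[n];M)\rightarrow Z^m(\Dl[n];M)$ is onto. An $m$-cocycle is determined by its values on the injective $\sigma$ with $\sigma(0)=0$, and these
values are arbitrary.

\begin{defi}
An \textit{affine bundle of degree $m$} is a map of simplicial sets $p:E\rightarrow B$ with the following structure. For $y\in B_n$ put $E_y=p^{-1}(y)\subset E_n$.\\[0.1cm]
\textit{1.} A local system of abelian groups on $B$: a group $M_y$ for each simplex $y$, and functorial isomorphisms $M_y\cong M_{\theta^\ast y}$, which we omit from the notation.\\[0.1cm]
\textit{2.} For each $y\in B_n$, a structure of $Z^m(\Dl[n];M_y)$-torsor on $E_y$, in such a way that $\theta^\ast(e+z)=\theta^\ast e+\theta^\ast z$.
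\end{defi}

An element of $E_y$ gives an isomorphism $y^\ast E\cong\Dl[n]\times K(M_y,m)$. So $p$ is a Kan fibration, and it is bijective in degrees less than $m$.
The next lemma is classical (cf. \cite[\S 25]{May}).

\begin{lema}\label{affine}
Let $p:E\rightarrow B$ be a minimal fibration whose fibers are Eilenberg-Mac Lane spaces of abelian groups in degree $m$. Then $p$ is an affine bundle of degree $m$,
with $M_y=H_m(y^\ast E)$.
\end{lema}

\begin{proof}
Minimal fibrations are trivial over each simplex, and homotopy equivalent minimal complexes are isomorphic (\cite[I.10]{GJ}). So there is a trivialization
$y^\ast E\cong\Dl[n]\times K(M,m)$, with $M=M_y$, inducing the identity on $H_m$.

A map $\Dl[n]\times K(M,m)\rightarrow K(M,m)$ is a normalized $m$-cocycle. After subtracting the pullback of its restriction $w$ to $\Dl[n]\times 0$ it becomes a relative cocycle.
There are no relative cochains of degree less than $m$, so the relative $m$-cocycles form the group $\mrm{Hom}(M,M)$. The map is therefore
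$(\theta,z)\mapsto\varphi z+\theta^\ast w$ for an endomorphism $\varphi$ of $M$. It follows that two trivializations as above differ by a translation. Hence they define the same torsor structure
on the set $E_y$ of sections of $y^\ast E$, and this structure is compatible with the maps $\theta^\ast$.
\end{proof}

\section{Bounded cocycles.}\label{sectionBounded}

Let $p:E\rightarrow B$ be an affine bundle of degree $m$ whose groups $M_y$ are free of finite rank. Put $V_y=M_y\otimes\R$. Extension of scalars embeds $E_y$ as a lattice in a
finite dimensional real affine space $E_y^{\R}$, a torsor under $Z^m(\Dl[n];V_y)$. The maps $\theta^\ast$ extend to affine maps.

\begin{defi}
A \textit{bound} $(U,O)$ on $E$ consists of:\\[0.1cm]
\textit{1.} For each simplex $y$ of $B$, a non-empty convex set $U_y\subset E_y^{\R}$, with $\theta^\ast U_y\subset U_{\theta^\ast y}$ for all $\theta$.\\[0.1cm]
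\textit{2.} For each $x\in B_{m-1}$, a convex open set $O_x\subset V_x$ with $0\in O_x$ and $O_x+M_x=V_x$.\\[0.1cm]
For $y\in B_n$ we then put
$$Q_y=\{a\in C^{m-1}(\Dl[n];V_y)\ :\ a(\sigma)\in O_{\sigma^\ast y}\mbox{ for all }\sigma:[m-1]\rightarrow[n]\}.$$
Since $\theta^\ast Q_y\subset Q_{\theta^\ast y}$, the sets $E(U,O)_y=E_y\cap(U_y+\delta Q_y)$ form a simplicial subset $E(U,O)$ of $E$.
\end{defi}

The main result of the section is the following.

\begin{thm}\label{rounding}
For every bound $(U,O)$, the inclusion $E(U,O)\rightarrow E$ is a weak equivalence.
\end{thm}

\begin{ej}
Take $B=\Dl[0]$, $E=K(\Z,m)$, $U_y=\{0\}$ and $O=(-1,1)$. The $n$-simplices of $E(U,O)$ are the integral $m$-cocycles on $\Dl[n]$ of the form $\delta a$, where $a$ is a real cochain
with values in $(-1,1)$. Their values lie between $-m$ and $m$. So this is an explicit simplicial finite set of type $K(\Z,m)$.
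\end{ej}

For a continuous map $W\rightarrow T$ denote by $W^{[q]}$ the fiber product over $T$ of $q+1$ copies of $W$. These spaces form the \v{C}ech nerve.
We need a well-known descent property (cf. \cite{Se}, \cite{DI}).

\begin{lema}\label{cech}
If $g:W\rightarrow T$ has a local section near each point of $T$, then the diagonal of the bisimplicial set $q\mapsto\Sing W^{[q]}$ maps to $\Sing T$ by a weak equivalence.
\end{lema}

\begin{proof}
Cover $T$ by open sets over which $g$ has sections, and pull this cover back to each $W^{[q]}$. The singular simplices contained in some member of an open cover form a
simplicial subset $\Sing'$ whose inclusion in $\Sing$ is a weak equivalence. Now $q\mapsto\Sing'W^{[q]}$ is the \v{C}ech nerve of $\Sing'W\rightarrow\Sing'T$,
which is onto in each degree. The \v{C}ech nerve of a surjection of sets is homotopy equivalent to its target, and the lemma follows by taking diagonals.
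\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{rounding}}]
For $y\in B_n$ consider the torus
$$\mathbb{T}_y=C^{m-1}(\Dl[n];V_y)/C^{m-1}(\Dl[n];M_y),$$
and denote by $\bar a$ the class of a cochain $a$. Define the topological spaces
$$W_y=\{(u,a)\in U_y\times Q_y: u+\delta a\in E_y\},\qquad T_y=\{(u,\bar a)\in U_y\times\mathbb{T}_y: u+\delta a\in E_y\}.$$
The last condition does not depend on the representative $a$. Taking disjoint unions over $y\in B_n$ we get simplicial topological spaces $W$ and $T$, and simplicial maps
$$E(U,O)\stackrel{f}{\longleftarrow}W\stackrel{g}{\longrightarrow}T,\qquad f(u,a)=u+\delta a,\quad g(u,a)=(u,\bar a).$$
Let $W^\infty$ and $T^\infty$ be the spaces obtained from the largest bound, $U_y=E^{\R}_y$ and $O_x=V_x$. We have a commutative diagram
$$\xymatrix@C=35pt@R=20pt{E(U,O)\ar[d] & W\ar[l]_-{f}\ar[r]^{g}\ar[d] & T\ar[d]\\ E & W^\infty\ar[l]_-{f}\ar[r]^{g} & T^\infty .}$$
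Call a map of simplicial topological spaces an equivalence if $\mrm{D}\Sing$ takes it to a weak equivalence. It suffices to show that $f$ and $g$ are equivalences for
every bound, and that $T\rightarrow T^\infty$ is one.

\textit{The map $f$.} It is continuous with discrete target, and its fibers are non-empty and convex. So it is a homotopy equivalence in each degree.

\textit{The map $T\rightarrow T^\infty$.} The coboundary induces a surjective homomorphism of tori
$$\mathbb{T}_y\longrightarrow Z^m(\Dl[n];V_y)/Z^m(\Dl[n];M_y),$$
which is a fiber bundle. The projection $T^\infty_y\rightarrow E^{\R}_y$ is its pullback along $u\mapsto e-u$, for any $e\in E_y$.
The space $T_y$ is the part of this bundle over the non-empty convex set $U_y$. Hence $T_y\rightarrow T^\infty_y$ is a weak homotopy equivalence for every $y$.

\textit{The map $g$.} The set $Q_y$ is the product of the $O_{\sigma^\ast y}$ over the injective $\sigma$. So $Q_y\rightarrow\mathbb{T}_y$ is a surjective local homeomorphism,
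and so is its pullback $W_y\rightarrow T_y$. Form the \v{C}ech nerve of $g$ in each degree $n$, and let $S$ be the diagonal of the trisimplicial set $\Sing_k W_n^{[q]}$.
Then $\mrm{D}\Sing g$ factors as
$$\mrm{D}\Sing W\longrightarrow S\longrightarrow\mrm{D}\Sing T .$$
The second map is a weak equivalence by Lemma \ref{cech}, applied for each $n$. For the first one it is enough to see that, for each $q$, the diagonal embedding $W\rightarrow W^{[q]}$ is
a simplicial homotopy equivalence in the direction of $n$.

A point of $W^{[q]}$ over $y\in B_n$ is a tuple $(u,a_0,\dots,a_q)$ with $(u,a_i)\in W_y$ and $\bar a_0=\cdots=\bar a_q$. Projection to $(u,a_0)$ is a retraction onto $W$. Given a simplex
$\chi:[n]\rightarrow[1]$ of $\Dl[1]$, put
$$a_i^{\chi}(\sigma)=\begin{cases}a_i(\sigma)&\mbox{if }\chi\sigma(0)=0,\\ a_0(\sigma)&\mbox{if }\chi\sigma(0)=1.\end{cases}$$
The cochain $a_i^\chi$ is normalized, lies in $Q_y$ and has class $\bar a_0$, because each of these conditions is imposed on one $\sigma$ at a time.
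Moreover $\theta^\ast(a_i^\chi)=(\theta^\ast a_i)^{\chi\theta}$. Therefore $((u,a_0,\dots,a_q),\chi)\mapsto(u,a_0^\chi,\dots,a_q^\chi)$ is a continuous simplicial homotopy
$W^{[q]}\times\Dl[1]\rightarrow W^{[q]}$ between the identity and the retraction.
\end{proof}

\begin{cor}\label{onestage}
Let $p:E\rightarrow B$ be an affine bundle of degree $m$ over a simplicial finite set, with finitely generated groups $M_y$. Then each simplicial finite subset $A^0\subset E$
lies in a simplicial finite subset $E'\subset E$ such that $p(E')=B$ and $E'\rightarrow E$ is a weak equivalence.
\end{cor}

\begin{proof}
Assume first that the $M_y$ are free. Choose a section $s$ of the map of sets $E_m\rightarrow B_m$. For $y\in B_n$ there is a unique $\ell(y)\in E_y$ such that
$\sigma^\ast\ell(y)=s(\sigma^\ast y)$ for all injective $\sigma:[m]\rightarrow[n]$ with $\sigma(0)=0$. By uniqueness, $\tau^\ast\ell(y)=\ell(\tau^\ast y)$ for each injective
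$\tau:[m+1]\rightarrow[n]$ with $\tau(0)=0$. So, for an arbitrary $\sigma:[m]\rightarrow[n]$, the simplex $\sigma^\ast\ell(y)$ lies in $s(B_m)\cup d_0\ell(B_{m+1})$ or is degenerate.
Since $E_{m-1}\cong B_{m-1}$, this leaves finitely many possibilities.

Let $A$ be the simplicial subset generated by $A^0$ and all the $\ell(y)$. We have just seen that $A_m$ is finite. An element of $E_y$ is determined by its $m$-dimensional faces,
so each $A_y=A\cap E_y$ is finite, and it is non-empty. Let $U_y$ be the convex hull of $A_y$, and let each $O_x$ be a large open ball centered at $0$. This is a bound. The set
$U_y+\delta Q_y$ is bounded, so it meets the lattice $E_y$ in a finite set, which contains $A_y$. By Theorem \ref{rounding} we may take $E'=E(U,O)$.

In general let $N_y\subset M_y$ be the torsion subgroup. Dividing $E_y$ by $Z^m(\Dl[n];N_y)$ gives an affine bundle $\overline E$ with groups $M_y/N_y$.
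Over a simplex of $B$, the map $E\rightarrow\overline E$ is the product of $\Dl[n]$ with $K(M_y,m)\rightarrow K(M_y/N_y,m)$. It is thus a surjective Kan fibration with finite fibers in each degree.
Apply the first case to the image of $A^0$ in $\overline E$, and take the preimage in $E$.
\end{proof}

\section{Elementary spaces are finitely realizable.}

We prove a stronger, relative statement, which is needed later to realize diagrams.

\begin{defi}
A simplicial set $E$ \textit{has enough finite models} if every map $K\rightarrow E$ with $K$ in $\sfin$ factors as $K\rightarrow K'\rightarrow E$, with $K'$ in $\sfin$ and
$K'\rightarrow E$ a weak equivalence.
\end{defi}

Taking $K=\emptyset$ we see that such an $E$ is finitely realizable. A simplicial finite set has enough finite models trivially.

\begin{thm}\label{fibration}
Let $p:E\rightarrow B$ be a Kan fibration. Assume that each fiber has finitely many components, that its fundamental groups are finite or finitely generated abelian, and that its
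higher homotopy groups are finitely generated. If $B$ has enough finite models, then so has $E$.
\end{thm}

\begin{lema}\label{invariance}
Having enough finite models is invariant under simplicial homotopy equivalence.
\end{lema}

\begin{proof}
Let $g:E\rightarrow F$ and $h:F\rightarrow E$ be inverse homotopy equivalences, where $F$ has enough finite models. Given $f:K\rightarrow E$, factor $gf$ through a weak equivalence $K'\rightarrow F$
with $K'$ in $\sfin$. A homotopy between $f$ and $hgf$ extends $K'\rightarrow F\rightarrow E$ to the mapping cylinder of $K\rightarrow K'$. This extension is a weak equivalence from a simplicial
finite set, and $f$ factors through it.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{fibration}}]
Given $K\rightarrow E$, factor $K\rightarrow B$ through a weak equivalence $B'\rightarrow B$ with $B'$ in $\sfin$. Then $K\rightarrow E$ factors through the weak equivalence $E\times_BB'\rightarrow E$.
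So we may assume that $B$ is a simplicial finite set.

Take a Moore-Postnikov factorization of $p$ (\cite[VI.2]{GJ}), choosing a minimal fibration at each stage:
$$E\longrightarrow\cdots\longrightarrow E^2\longrightarrow E^1\longrightarrow E^0\longrightarrow B .$$
Here $E^0\rightarrow B$ is a covering with finite fibers. For $m\geq1$ the fibers of $E^m\rightarrow E^{m-1}$ are minimal Eilenberg-Mac Lane complexes of the $m$-th homotopy groups of the fibers of $p$.
In particular $E^m\rightarrow E^{m-1}$ is bijective in degrees less than $m$, so the limit $E^\infty$ agrees with $E^m$ in degrees $\leq m$. The map $E\rightarrow E^\infty$ is a weak equivalence
between Kan fibrations over $B$, hence a homotopy equivalence. By Lemma \ref{invariance} it suffices to treat a map $K\rightarrow E^\infty$.

We construct simplicial finite subsets $L^m\subset E^m$ containing the image of $K$, such that $L^m\rightarrow E^m$ is a weak equivalence and $L^m$ maps onto $L^{m-1}$.
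Put $L^0=E^0$. Given $L^{m-1}$, let $P\subset E^m$ be its preimage. Then $P$ contains the image of $K$, and $P\rightarrow E^m$ is a weak equivalence. We work over each component of
$L^{m-1}$ separately. If the homotopy group of the fiber is finite, then $P$ is already finite in each degree and we keep all of it. Otherwise the group is finitely generated abelian, and
Lemma \ref{affine} and Corollary \ref{onestage} provide $L^m\subset P$.

The map $L^m\rightarrow L^{m-1}$ is onto, and it is injective in degrees less than $m$. Therefore the limit $L^\infty\subset E^\infty$ agrees with $L^m$ in degrees $\leq m$. It is a simplicial finite set
containing the image of $K$. For every $m$, the inclusion $L^\infty\rightarrow E^\infty$ coincides in degrees $\leq m$ with the weak equivalence $L^m\rightarrow E^m$, so it is a weak equivalence.
\end{proof}

\begin{cor}\label{polycyclic}
Let $X$ be a Kan complex with finitely many components, polycyclic-by-finite fundamental groups and finitely generated higher homotopy groups. Then $X$ has enough finite models.
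In particular, elementary spaces and nilpotent spaces of finite type are finitely realizable.
\end{cor}

\begin{proof}
We may assume that $X$ is connected, with fundamental group $G$. There are normal subgroups $G=G_0\supset\cdots\supset G_r=1$ of $G$ with each $G_i/G_{i+1}$ finite or finitely generated abelian.
Theorem \ref{fibration} applies to the fibrations of nerves $\mrm{N}(G/G_{i+1})\rightarrow\mrm{N}(G/G_i)$, so $\mrm{N}(G)$ has enough finite models. Finally, $X$ is homotopy equivalent to the total space
of a Kan fibration over $\mrm{N}(G)$ whose fiber is equivalent to the universal cover of $X$, and the theorem applies once more.
\end{proof}

Wall's finiteness obstruction plays no role in our problem, by the

\begin{cor}\label{dominated}
Every finitely dominated space $X$ is finitely realizable.
\end{cor}

\begin{proof}
By Mather's theorem (\cite{M}), $X\times S^1$ is equivalent to a finite complex. So is $X\times S^3$, being the homotopy pushout of the two projections from
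$X\times S^1\times S^1$ to $X\times S^1$. Let $B$ be a finite simplicial set equivalent to $X\times S^3$. The inclusion $X\rightarrow X\times S^3$ is represented by a Kan fibration
over $B$ with fibers equivalent to $\Omega S^3$, and Theorem \ref{fibration} applies.
\end{proof}

\section{Characterization of finitely realizable spaces.}

\begin{thm}\label{characterization}
For a space $X$ the following are equivalent:
\begin{itemize}
\item[\textbf{i.}] $X$ is finitely realizable.
\item[\textbf{ii.}] $X$ is the homotopy colimit of a diagram of elementary spaces over a finite poset.
\item[\textbf{iii.}] $X$ is the homotopy colimit of a diagram of elementary spaces over a finite category.
\item[\textbf{iv.}] $X$ is the homotopy colimit of a simplicial diagram of elementary spaces.
\item[\textbf{v.}] $X$ is equivalent to a CW complex with finitely many cells in each dimension such that, for some $d$, each cell of the
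universal cover of each component lies in a subcomplex with at most $d$ vertices.
\end{itemize}
\end{thm}

The implication from \textit{ii} to \textit{i} comes from the previous section. For the converse we first cut $X$ into pieces whose fundamental groups have finite image in that of $X$, and then
make these groups finite. The proof is completed at the end of the section.

\subsection{Elementary decompositions.}

\begin{lema}\label{attach}
Let $Y$ be a simplicial set with an elementary decomposition. Then any space obtained from $|Y|$ by attaching a $3$-cell is equivalent to a simplicial set with an elementary decomposition.
\end{lema}

\begin{proof}
Represent the attaching map by $\varphi:T\rightarrow Y$, where $T$ is a finite ordered simplicial complex triangulating $S^2$. Glue $T\times\Dl[1]$ to $Y$ along $\varphi$ on $T\times0$, and glue
a cone $CT$ along $T\times1$. For a closed simplex $\tau$ of $T$, let $A_\tau$ be the smallest member of the given decomposition that contains $\varphi(\tau)$. It increases with $\tau$. Add to the decomposition
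the simplicial subsets
$$A_\tau\cup(\tau\times\Dl[1]),\qquad\tau\times1,\qquad CT .$$
The first is a mapping cylinder, equivalent to $A_\tau$, and the others are contractible. A simplex of $Y$ has the same smallest member as before. A simplex of $T\times\Dl[1]$ not in $T\times0$, whose projection to $T$
spans $\tau$, has smallest member $\tau\times1$ if it lies in $T\times1$, and $A_\tau\cup(\tau\times\Dl[1])$ otherwise. The remaining simplices lie only in $CT$.
\end{proof}

\begin{lema}\label{kill}
Let $Y$ be a connected simplicial set with a decomposition $\mc{F}$ by spaces of finite type. Assume that the fundamental group of each component of each member has finite image in $\pi_1Y$.
Then $Y$ is equivalent to a simplicial set with an elementary decomposition.
\end{lema}

\begin{proof}
For each $A\in\mc{F}$ and each component $A'$ of $A$, the kernel of $\pi_1A'\rightarrow\pi_1Y$ has finite index in a finitely generated group, so it is finitely generated. Represent a finite set of
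generators by maps from triangulated circles to $A'$, and call their cones the discs of $A$. Let $Y^+$ be the result of attaching all these discs to $Y$. Let $A^+$ be the union of $A$ with the discs of all the
members contained in $A$.

The $A^+$ form a decomposition of $Y^+$, since a new simplex in a disc of $A$ lies in $B^+$ exactly when $A\subset B$. They are of finite type, and their fundamental groups are quotients of the finite images above.
The attaching loops are null in $Y$, so $Y^+$ is equivalent to the wedge of $Y$ with finitely many $2$-spheres. We fill these spheres using Lemma \ref{attach}.
\end{proof}

\subsection{Support functions.}

\begin{defi}
Let $X$ be a connected simplicial set with fundamental group $G$ and universal cover $\wt X$. A \textit{support function} consists of a $G$-set $V$ with finite stabilizers and an equivariant map $\supp$ from the
simplices of $\wt X$ to the non-empty finite subsets of $V$, such that:\\[0.1cm]
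\textit{1.} $\supp(\theta^\ast x)\subset\supp(x)$ for every simplicial operator $\theta^\ast$.\\[0.1cm]
\textit{2.} The set $\Sigma$ of values of $\supp$ has finitely many orbits.\\[0.1cm]
\textit{3.} For $\sigma\in\Sigma$, the simplicial subset $\wt X_\sigma=\{x:\supp(x)\subset\sigma\}$ is of finite type.
\end{defi}

\begin{prop}\label{support}
If $X$ has a support function, then it is equivalent to a simplicial set with an elementary decomposition.
\end{prop}

\begin{proof}
Let $\Sigma'$ be the set of non-empty chains $c=\{\sigma_0\subsetneq\cdots\subsetneq\sigma_k\}$ in $\Sigma$, ordered by reverse inclusion. The family $c\mapsto\wt X_{\min c}$ is increasing.
For a simplex $x$, the chains with $x\in\wt X_{\min c}$ are the chains of the poset $\{\sigma\in\Sigma:\sigma\supset\supp(x)\}$. This poset has a least element, so its barycentric subdivision is contractible. By Lemma \ref{cover},
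\begin{equation}\label{equivariant}
\hoco_{c\in\Sigma'}\wt X_{\min c}\longrightarrow\wt X
\end{equation}
is a weak equivalence. It is equivariant and both actions are free, so it remains a weak equivalence after dividing by $G$.

Let $d$ bound the cardinalities of the elements of $\Sigma$, and let $P$ be the finite poset of non-empty subsets of $\{1,\dots,d\}$, ordered by reverse inclusion. The \textit{type} of a chain is the set of
cardinalities of its terms. A chain of type $S$ has exactly one subchain of each non-empty type $S'\subset S$. Hence
$$X(S)=\Big(\coprod_{c\mbox{ \scriptsize of type }S}\wt X_{\min c}\Big)\Big/G$$
is a diagram over $P$, and formula (\ref{formula}) identifies $\hoco_PX(S)$ with the quotient by $G$ of the source of (\ref{equivariant}). Thus $\hoco_PX(S)\rightarrow X$ is a weak equivalence.

The $G$-set $\Sigma'$ has finitely many orbits and finite stabilizers. So $X(S)$ is a finite disjoint union of spaces $\wt X_\sigma/H$, with $H$ a finite subgroup of $G$. Such a space is of finite type, and the images in $G$
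of its fundamental groups are conjugate to subgroups of $H$. Now apply Lemma \ref{kill} to the natural decomposition of $\hoco_PX(S)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{characterization}}]
The implication \textit{ii}$\,\Rightarrow\,$\textit{iii} is trivial, and \textit{iii}$\,\Rightarrow\,$\textit{iv} follows by simplicial replacement.

\textit{ii}$\,\Rightarrow\,$\textit{i}. Let $p\mapsto X(p)$ be the given diagram. Applying $Ex^\infty$ we may assume that the $X(p)$ are Kan complexes, so that they have enough finite models by Corollary \ref{polycyclic}.
We build a diagram $K$ in $\sfin$ and a pointwise weak equivalence $K(p)\rightarrow X(p)$ by induction on the poset. At the element $p$, the colimit of the $K(q)$ with $q<p$ is a simplicial finite set mapping to $X(p)$, and we factor
this map through a weak equivalence $K(p)\rightarrow X(p)$. Then $\hoco\,K$ is a simplicial finite set equivalent to $X$.

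\textit{i}$\,\Rightarrow\,$\textit{v}. The $1$-skeleton of the universal cover of a connected simplicial finite set has bounded valence, and any two distinct vertices of a simplex are adjacent.

It remains to see that each of \textit{iv} and \textit{v} implies \textit{ii}. In both cases $X$ has finitely many components and the hypothesis passes to them. So we assume that $X$ is connected, with fundamental group $G$.
By Proposition \ref{support} it is enough to find a support function on a simplicial set equivalent to $X$.

\textit{iv}$\,\Rightarrow\,$\textit{ii}. Let $X=\mrm{D}Z$ with each $Z_n$ elementary. A bisimplex $z\in Z_{n,k}$ gives a map $\Dl[n]\times\Dl[k]\rightarrow X$. The pairs formed by a bisimplex and a lift of this map to $\wt X$
define a principal $G$-covering $\wt Z\rightarrow Z$ with $\mrm{D}\wt Z=\wt X$. Since $Z_n$ is elementary, the $G$-set $\pi_0\wt Z_n$ has finitely many orbits and finite stabilizers, and each component of $\wt Z_n$
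is of finite type. Put $V=\pi_0\wt Z_0$. The $n+1$ vertex maps $\pi_0\wt Z_n\rightarrow V$ then have finite fibers.

Define the support of a simplex of $\wt Z_n$ as the set of images of its component under the vertex maps. Condition \textit{1} is clear. The graph $\pi_0\wt Z_1\rightrightarrows V$ is locally finite and has finitely many orbits of vertices,
and the elements of a support are pairwise adjacent in it. This gives condition \textit{2}. Finally, $\wt X_\sigma$ is the diagonal of a simplicial diagram whose $n$-th term is a finite union of components of $\wt Z_n$. So it is of finite type.

\textit{v}$\,\Rightarrow\,$\textit{ii}. Let $X$ be a CW complex as in \textit{v}, and let $V$ be the set of vertices of $\wt X$. Consider the non-empty subsets $\sigma\subset V$ of diameter at most $d$ in the $1$-skeleton. They are finite, and they form finitely many orbits.
Let $Y_\sigma$ be the largest subcomplex of $\wt X$ with vertex set $\sigma$. It contains only finitely many translates of any given cell, so it has finitely many cells in each dimension. The smallest subcomplex containing a cell is connected,
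so the $Y_\sigma$ cover $\wt X$.

Put $\wt X'=\bigcup_\sigma\Sing Y_\sigma$. Its inclusion in $\Sing\wt X$ is a weak equivalence: the corresponding statement for a finite union of subcomplexes follows by induction from the gluing lemma, and the general one by compactness.
So $\wt X'$ is the universal cover of $\wt X'/G\simeq X$. Define the support of a simplex of $\wt X'$ as the vertex set of the smallest subcomplex containing its image. Then $\wt X'_\sigma=\Sing Y_\sigma$, and the three conditions hold.
\end{proof}

\section{Infinite fundamental groups.}

In this section we construct spaces of finite type that are not finitely realizable.

\begin{thm}\label{sharp}
Let $G$ be a finitely presented group. All connected spaces of finite type with fundamental group $G$ are finitely realizable
if and only if $G$ is finite.
\end{thm}

The obstruction is that, in the universal cover of a simplicial finite set, no simplex of any degree can touch two distant places. We detect this with Whitehead products.

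Let $K$ be a connected simplicial set with fundamental group $G$. A class $\gamma\in H^2(K;\Z G)$, with local coefficients, is represented by an equivariant normalized cocycle on $\wt K$ with values in $\Z G$.
Its coefficient at $g\in G$ is an integral cocycle $\gamma_g$ on $\wt K$, which can be evaluated on $\pi_2\wt K$. Distances between vertices are measured in the $1$-skeleton.

\begin{lema}\label{separation}
Let $K$ be a connected simplicial finite set and $\gamma\in H^2(K;\Z G)$. There is a finite set $D$ of vertices of $\wt K$ with the following property. Let $g,h\in G$ be such that $gD$ and $hD$ are at distance greater than $1$,
and let $x,y\in\pi_2\wt K$ satisfy
$$\gamma_g(x)=\gamma_h(y)=1,\qquad\gamma_g(y)=\gamma_h(x)=0 .$$
Let $\alpha\in\pi_nS^3$ be non-zero. Then $[x,y]\circ\alpha\in\pi_n\wt K$ is non-zero, and every simplicial map from a triangulated $n$-sphere that represents it meets both $gD$ and $hD$.
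\end{lema}

\begin{proof}
There are finitely many orbits of $2$-simplices, so $\gamma_1$ is non-zero on finitely many of them. Let $D$ be the set of their vertices. Then $\gamma_g$ vanishes on the simplicial subset $A_g$ of simplices with no vertex in $gD$.
By the hypothesis on the distance, $\wt K=A_g\cup A_h$. Therefore $(\gamma_g,\gamma_h):\wt K\rightarrow K(\Z,2)\times K(\Z,2)$ factors through a map
$$\psi:\wt K\longrightarrow K(\Z,2)\vee K(\Z,2).$$
It sends $x$ and $y$ to the two generators $e_1$ and $e_2$ of $\pi_2$. The homotopy fiber of the inclusion of the wedge in the product is $S^1\ast S^1=S^3$, and it maps to the wedge by $\pm[e_1,e_2]$ (\cite{G}).
So composition with $[e_1,e_2]$ is injective on $\pi_nS^3$, and $\psi_\ast([x,y]\circ\alpha)=[e_1,e_2]\circ\alpha\neq0$.
On the other hand, $\psi$ takes each of $A_g$ and $A_h$ to a single copy of $K(\Z,2)$, whose $\pi_n$ vanishes because $n\geq3$. So no representative lies in $A_g$ or in $A_h$.
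\end{proof}

By a theorem of Serre (\cite{S}), $S^3$ has infinitely many non-zero homotopy groups. For the rest of the paper fix integers $3\leq n_1<n_2<\cdots$ and non-zero elements $\alpha_i\in\pi_{n_i}S^3$.

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
The case of a finite group is contained in Corollary \ref{polycyclic}. Let $G$ be infinite, and choose distinct elements $g_1,g_2,\dots$ different from $1$. Let $Y$ be a finite connected $2$-complex with fundamental group $G$,
and let $\iota\in\pi_2(Y\vee S^2)$ be the class of the sphere. Form $X$ by attaching to $Y\vee S^2$, for each $i$, one cell of dimension $n_i+1$ along
$$[\iota,g_i\iota]\circ\alpha_i .$$
Then $X$ is of finite type and $\pi_1X=G$. The equivariant cellular cochain with value $g$ on the sphere $g\iota$, and zero on the $2$-cells over $Y$, is a cocycle because $X$ has no $3$-cells. Let $\gamma$ be its class.

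Suppose that $X$ is equivalent to a simplicial finite set $K$, and let $D$ be given by Lemma \ref{separation}. The $1$-skeleton of $\wt K$ is locally finite and $G$ acts freely, so $D$ and $g_iD$ are at distance greater than $1$ for
large $i$. The lemma then says that $[\iota,g_i\iota]\circ\alpha_i\neq0$. But this element is null in $X$ by construction.
\end{proof}

\begin{obs}
The space $X$ is the cone of a map $\bigvee_iS^{n_i}\rightarrow Y\vee S^2$ between finitely realizable spaces. So finitely realizable spaces are not closed under homotopy pushouts, and in
Theorem \ref{characterization} it is essential that the homotopy colimit is taken only once.
\end{obs}

For aspherical spaces there is another obstruction, which comes from a Rips complex.

\begin{prop}\label{groups}
If $BG$ is finitely realizable, then $G$ has finite rational cohomological dimension. If $G$ is torsion-free, then $BG$ is finitely realizable if and only if it is finitely dominated.
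\end{prop}

\begin{proof}
Let $K\simeq BG$ be a simplicial finite set. The vertex sets of the simplices of $\wt K$ are the simplices of a simplicial complex $R$. They have diameter at most $1$, so $G$ acts on the simplices of $R$ with finitely many orbits and finite stabilizers.
Extending the identity on vertices affinely we get a $G$-map $|\wt K|\rightarrow|R|$.

The rational chain complex of $\wt K$ is a free resolution of $\Q$ over $\Q G$. That of $R$ is a bounded complex of projective $\Q G$-modules, augmented over $\Q$. So there is a chain map back over $\Q$, and the resolution is a
homotopy retract of $C_\ast(R;\Q)$. Hence $\mrm{cd}_{\Q}G\leq\dim R$.

If $G$ is torsion-free it acts freely on the simplices of $R$. Since $\wt K$ is contractible there is a $G$-map $|R|\rightarrow|\wt K|$, and every $G$-map from $|\wt K|$ to itself is $G$-homotopic to the identity. So the finite complex $|R|/G$
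dominates $BG$. The converse is Corollary \ref{dominated}.
\end{proof}

\begin{ej}
The classifying space of Thompson's group $F$ is of finite type, and $F$ contains free abelian groups of every finite rank (\cite{BG}). Therefore $BF$ is not finitely realizable.
\end{ej}

\section{Realizable homotopy colimits and $\infty$-categories.}

We regard $\sfin$ as a relative category (\cite{BaK}) with the class $\mc{W}$ of weak equivalences. Denote by $\mc{L}$ its $\infty$-categorical localization, by $\mc{S}$ the $\infty$-category of spaces, and by
$u:\mc{L}\rightarrow\mc{S}$ the functor induced by the inclusion. Nerves of large categories are formed in a larger universe.

\subsection{The homotopy theory of elementary spaces.}

\begin{thm}\label{DK}
Let $\mc{T}$ be a class of spaces, closed under weak equivalence, whose homotopy groups satisfy the hypotheses of Corollary \ref{polycyclic}. For instance, $\mc{T}$ may consist of the elementary spaces, or of the simply connected
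spaces of finite type. Then the $\infty$-categorical localization of the category of simplicial finite sets in $\mc{T}$ is equivalent to the full subcategory of $\mc{S}$ spanned by $\mc{T}$.
\end{thm}

\begin{proof}
Let $\mc{C}$ be the category of simplicial finite sets in $\mc{T}$, and $\mc{D}$ that of Kan complexes in $\mc{T}$. The localization of $\mc{D}$ is the full subcategory in the statement (\cite{DK}).
Let $\mc{C}_n$ be the category of chains $C=(C_0\rightarrow\cdots\rightarrow C_n)$ in $\mc{C}$, with pointwise weak equivalences as morphisms, and define $\mc{D}_n$ likewise.
The nerves of these categories form Rezk's classification diagrams, which determine the localizations (\cite{MG}). So it suffices to show that $Ex^\infty:\mc{C}_n\rightarrow\mc{D}_n$ induces a weak equivalence of nerves for each $n$.

Let $\mc{E}_n$ be the category of pointwise weak equivalences $C\rightarrow D$ with $C\in\mc{C}_n$ and $D\in\mc{D}_n$, the morphisms being commutative squares. The functor $C\mapsto(C\rightarrow Ex^\infty C)$ is a section of the projection $\mc{E}_n\rightarrow\mc{C}_n$.
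It is also a homotopy inverse, because of the natural morphisms
$$(C\rightarrow D)\longrightarrow(C\rightarrow Ex^\infty D)\longleftarrow(C\rightarrow Ex^\infty C).$$
The other projection $\mc{E}_n\rightarrow\mc{D}_n$ is a Grothendieck opfibration. By Quillen's Theorem A it remains to show that its fiber over each $D$ is contractible.

Given a finite diagram in this fiber, let $A\rightarrow D$ be its colimit, computed in chains of simplicial sets over $D$. Each $A_i$ is a simplicial finite set. By Corollary \ref{polycyclic} we can factor $A_0\rightarrow D_0$ through a
weak equivalence $C_0\rightarrow D_0$, and then successively $A_i\amalg_{A_{i-1}}C_{i-1}\rightarrow D_i$ through a weak equivalence $C_i\rightarrow D_i$, with all the $C_i$ in $\sfin$.
This gives a cocone on the diagram. So the fiber is filtered, and hence contractible.
\end{proof}

\subsection{A realizable homotopy colimit which is not a colimit.}\mbox{}\\[0.2cm]
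\indent In \cite{RG} relative categories are made into a $2$-category, whose $2$-morphisms are the morphisms of functor categories localized at the pointwise weak equivalences.
A \textit{realizable homotopy colimit} of shape $I$ is a left adjoint, in this $2$-category, of the constant diagram functor.

\begin{thm}\label{nocolimit}
The relative category of simplicial finite sets has realizable homotopy colimits of shape $\simp$, but its $\infty$-categorical localization does not have
all colimits of shape $\simp$.
\end{thm}

With the monomorphisms as cofibrations, $\sfin$ is a Brown category of cofibrant objects. We use two consequences. Each morphism of $\sfin[\mc{W}^{-1}]$ has the form $w^{-1}f$ with $w\in\mc{W}$ (\cite[Theorem 1]{Br}).
The $\infty$-category $\mc{L}$ has finite colimits, $u$ preserves them, and $\sfin\rightarrow\mc{L}$ preserves finite coproducts (\cite[\S7.5]{C}, in dual form).

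Let $K=\bigvee_i\Dl[n_i]/\partial\Dl[n_i]$. It is a simplicial finite set.

\begin{lema}\label{growth}
Let $Y$ be a simplicial finite set equivalent to $S^1\vee S^2$. For every simplicial finite set $C$ and every continuous map $j:|K|\rightarrow|C|$, there is a map $\varphi:|K|\rightarrow|Y|$ which is not
homotopic to $u(f)\,j$ for any morphism $f:C\rightarrow Y$ of $\mc{L}$. In particular $u$ is not full.
\end{lema}

\begin{proof}
Let $t$ generate $\pi_1Y$ and let $\iota\in\pi_2Y$ be the class of the sphere. As in the proof of Theorem \ref{sharp}, take $\gamma\in H^2(Y;\Z[t^{\pm1}])$ with value $t^a$ on $t^a\iota$.
Represent the restriction of $j$ to the $i$-th sphere by a simplicial map $T_i\rightarrow C$, where $T_i$ is a triangulated sphere with $r_i$ vertices. Put $k_i=i\,r_i$, and let $\varphi$ be
$[\iota,t^{k_i}\iota]\circ\alpha_i$ on the $i$-th sphere.

Suppose that $\varphi\simeq u(f)\,j$, and write $f=w^{-1}f'$ with $f':C\rightarrow Y'$ and $w:Y\rightarrow Y'$ in $\sfin$. Transport $t$, $\iota$ and $\gamma$ along $w$, and let $D\subset\wt{Y'}$ be given by Lemma \ref{separation}.
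A lift $T_i\rightarrow\wt{Y'}$ of $T_i\rightarrow C\rightarrow Y'$ represents $[t^a\iota,t^{a+k_i}\iota]\circ\alpha_i$ for some integer $a$. Its image has diameter at most $r_i$.

Choose a function $\rho$ from the vertices of $\wt{Y'}$ to $\Z$ with $\rho(tv)=\rho(v)+1$. Since $D$ is finite and there are finitely many orbits of edges, some $N\geq1$ bounds both $|\rho|$ on $D$ and the variation of $\rho$ along any edge.
So the distance between $t^aD$ and $t^{a+k_i}D$ is at least $k_i/N-2$, which exceeds $r_i$ for large $i$. By Lemma \ref{separation} the image of $T_i$ meets both sets, a contradiction.
For the last assertion take $C=K$ and $j$ the identity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nocolimit}}]
The class $\mc{W}$ is saturated and closed under finite coproducts. It contains the simplicial homotopy equivalences and the diagonals of degreewise weak equivalences, so it is $\Dl$-closed.
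By \cite[Proposition 4.6 and Theorem 4.8]{RG}, for such a class the diagonal $\mrm{D}$ is the simple functor of a simplicial descent structure, and it is a realizable homotopy colimit of shape $\simp$.

Now view $K$ as a simplicial diagram $n\mapsto K_n$ of finite sets in $\mc{L}$, and suppose that it has a colimit $C$. Put $h(Y)=\mrm{Map}_{\mc{L}}(\Dl[0],Y)$. Since $K_n$ is a finite coproduct of points,
$$\mrm{Map}_{\mc{L}}(C,Y)\simeq\lim_{[n]\in\Dl}h(Y)^{K_n}\simeq\mrm{Map}_{\mc{S}}(K,h(Y))$$
naturally in $Y$. By the Yoneda lemma this equivalence is $f\mapsto h(f)\,j_0$, for some $j_0:K\rightarrow h(C)$.

The functor $u$ induces a natural transformation $\epsilon:h\rightarrow u$. Let $A$ be a finite simplicial set with $|A|=S^1\vee S^2$, and let $Y$ be the colimit in $\mc{L}$ of the constant diagram $\Dl[0]$ indexed by $A$.
Its cocone is a map $A\rightarrow h(Y)$. The composite with $\epsilon_Y$ is an equivalence $A\simeq u(Y)$, because $u$ preserves finite colimits. So $Y$ is equivalent to $S^1\vee S^2$ as a space, and $\epsilon_Y$ has a section.
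Every map $\varphi:K\rightarrow u(Y)$ therefore lifts to $h(Y)$, and is homotopic to
$$\epsilon_Y\,h(f)\,j_0\simeq u(f)\,\epsilon_C\,j_0$$
for some $f:C\rightarrow Y$. This contradicts Lemma \ref{growth} with $j=\epsilon_C\,j_0$.
\end{proof}

\end{document}
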